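# Optimal transfer matrices for resonating valence bond states on diluted ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of calculating exact spin-spin correlations in the dimer RVB state on a site-diluted square lattice of width $K$. The smallest possible transfer matrix is shown to have the Catalan dimension $\mathrm{Cat}_{K+1}=\Theta(4^KK^{-3/2})$ for open ends, and dimension $6^K$ for periodic ends. With open ends, correlations can be calculated in time $4^K$ times a polynomial. Under the Strong Exponential Time Hypothesis no algorithm achieves a smaller base, even for neighbouring spins in the isotropic state.

---

Resonating valence bond (RVB) states were proposed in connection with the spin half antiferromagnet and the high $T_c$ superconductors [1,2]. Their correlations are those of a gas of loops [3]. Havilio [4] showed that on a square lattice of width $K$, possibly with static holes, this gas has a transfer matrix of dimension $8^K$. Later exact calculations used recurrence relations for two and four legs [5], or a tensor network whose transfer matrix has dimension $9^K$ before symmetries are exploited [6]. Wide lattices have been studied by Monte Carlo [7]. These works leave two questions open: how small the matrix can be, and whether another method can be much faster. The questions are distinct, since classical dimers have a transfer matrix of dimension $2^K$ [8] and yet can be counted in polynomial time on any planar graph [9]. This article answers the first question unconditionally, and the second under the Strong Exponential Time Hypothesis (SETH) [10].

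Our matrix adapts the link states commonly used for loop models [11]. The main new results are the matching lower bounds. Some related planar sums are known to be #P-hard [12], but this does not fix an exponential base. Sharp bases under SETH are known for several problems on graphs of bounded width [13], including the counting of Hamiltonian cycles [14] and two planar optimization problems [15]. We borrow the encoding of variables in blocks from [13], the inversion of a connectivity matrix from [14], the use of crossing gadgets from works such as [15], and polynomial interpolation from [16]. The difficulty here is that the width is the actual number of lattice columns. Almost every column must be occupied, so neighbouring columns interact, and the positions of the holes are the only freedom we have.

Let $G$ be a ladder of $M$ rows and $K$ columns, from which any set of sites may be removed. The boundaries are open unless stated otherwise. The sublattices are called black and white. The dimer RVB state is

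$$|\Psi\rangle=\sum_{\Delta}\prod_{(i,j)\in\Delta}u_{ij}\,(\uparrow_i\downarrow_j-\downarrow_i\uparrow_j),\tag{1}$$

where $\Delta$ runs over the dimer coverings and $i$ is black. The amplitude $u_{ij}$ is $x>0$ on horizontal bonds and $y>0$ on vertical ones. The overlap of two coverings consists of ${\cal N}_\lambda$ loops, doubled bonds included, and contains $n_x$ horizontal and $n_y$ vertical dimers. The loop rules [2–4] give

$${\cal D}=\langle\Psi|\Psi\rangle=\sum_{\Delta_L,\Delta_R}2^{{\cal N}_\lambda}x^{n_x}y^{n_y},\qquad {\cal S}_{ij}=\frac{\langle\Psi|\mathbf S_i\cdot\mathbf S_j|\Psi\rangle}{\cal D}=\pm\frac34\,\frac{{\cal C}_{ij}}{\cal D}.\tag{2}$$

Here ${\cal C}_{ij}$ is the part of the sum in which $i$ and $j$ lie on one loop, and the sign is positive for sites of equal colour.

An overlap gives each bond $e$ a multiplicity $m_e\in\{0,1,2\}$, with total 2 at every site. The single bonds form $\ell(m)$ even cycles, each of which can be divided between $\Delta_L$ and $\Delta_R$ in two ways. Hence ${\cal D}$ is the sum

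$$Z=\sum_m4^{\ell(m)}\prod_e w_e(m_e)\tag{3}$$

with the weights $(w_e(0),w_e(1),w_e(2))=(1,u_e,2u_e^2)$.

We begin with the transfer matrix. A *link state* is a row of $K$ points labelled 0, 1 or 2, together with a noncrossing pairing by arcs of the points labelled 1. The labels are the multiplicities of the vertical bonds above a row. The arcs record how the single bonds are connected below. The link states span a space ${\cal H}_K$, whose dimension is given by Touchard's identity:

$$\dim{\cal H}_K=\sum_r\binom K{2r}\mathrm{Cat}_r\,2^{K-2r}=\mathrm{Cat}_{K+1},\qquad \mathrm{Cat}_r=\frac1{r+1}\binom{2r}r.\tag{4}$$

Let $\sigma_i$ exchange the labels 0 and 2 at point $i$, and let $\sigma=\prod_i\sigma_i$. After $\sigma$ acts, each label is the multiplicity still available at a site of the next row. A hole is placed by $h_i$, which changes the label 2 to 0 and annihilates states with any other label at $i$. A single horizontal bond is placed by $A_i$, which acts on the points $i,i+1$ as follows:

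$$\begin{aligned}(2,2)&\to(1,1)&&\text{creating an arc},\\(1,2)&\to(0,1),\quad(2,1)\to(1,0)&&\text{moving an arc end},\\(1,1)&\to(0,0)&&\text{joining two ends}.\end{aligned}\tag{5}$$

The last move carries a factor 4 if the two ends belong to one arc. A doubled bond is placed by $A_i'$, which takes $(2,2)$ to $(0,0)$. Both operators vanish on all other pairs of labels. The multiplicity left at a site goes to its upward bond, and the operator $Y$ multiplies by $1$, $y$ or $2y^2$ for each label 0, 1 or 2. A row with holes at the positions $I$ is therefore described by

$$V(I)=YR\Big(\prod_{i\in I}h_i\Big)\sigma,\qquad R=\prod_{i=1}^{K-1}\left(1+xA_i+2x^2A_i'\right),\tag{6}$$

and

$${\cal D}=\langle0|V(I_M)\cdots V(I_1)|0\rangle.\tag{7}$$

Here $|0\rangle$ has all labels zero, and $\langle0|$ extracts its coefficient. Each factor of $R$ is unipotent, so $V\equiv V(\emptyset)$ is invertible.

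Equation (7) is a product of $O(MK)$ elementary factors, each taking a link state to at most three others. It can thus be evaluated in $O(MK\,\mathrm{Cat}_{K+1})$ arithmetic operations. To calculate ${\cal C}_{ij}$, we also record which open arc, if any, contains each of the two sites. We discard a term whenever a completed loop contains exactly one of them. This multiplies the number of states by $O(K^2)$. For fixed rational $x,y$, every correlation is obtained exactly in time $4^K(MK)^{O(1)}$.

For example, take the undiluted two-leg ladder with $x=y=1$. On the states $(0,0),(1,1),(2,2)$,

$$V=\begin{pmatrix}2&4&1\\1&1&0\\4&0&0\end{pmatrix},\qquad\det(\Lambda-V)=\Lambda^3-3\Lambda^2-6\Lambda+4.$$

The largest root is $\Lambda\approx4.2015$. A loop joining distant rows stays in the state $(1,1)$ between them, with weight 1 per row. The correlation length is thus $1/\ln\Lambda\approx0.6967$, in agreement with [4,5].

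We next show that the matrix cannot be reduced further.

**Theorem 1.** *Let $x,y>0$.*

*(a) Cut the ladder between two rows, leaving at least $\mathrm{Cat}_{K+1}$ rows on each side. Suppose that, for all hole patterns,*

$${\cal D}=\sum_{a=1}^d f_a(\text{holes below})\,g_a(\text{holes above}).$$

*Then $d\ge\mathrm{Cat}_{K+1}$. In particular, no transfer matrix for diluted ladders is smaller than (6).*

*(b) Let the ladder be periodic along its legs, with even $M\ge4$. Then ${\cal D}$ is the trace of a product of transfer matrices of dimension $6^K$. No smaller matrix gives ${\cal D}$ as the trace of its $M$th power for all such $M$, even without holes.*

*Proof.* Let ${\cal A}$ be the algebra generated by the $V(I)$. It contains $V^{-1}$, by the Cayley–Hamilton theorem. The operator $h_i$ commutes with $R$, because its product with a horizontal bond operator touching $i$ vanishes in either order. Hence

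$$V(\{i\})V^{-1}=\frac{h_i}{2y^2},\qquad V^{-1}V(\{i\})=\sigma h_i\sigma\equiv\bar h_i.\tag{8}$$

The products $h_i\bar h_i$ and $\bar h_ih_i$ project on the labels 0 and 2 at $i$. So ${\cal A}$ contains the projectors on all patterns of labels, and also $\sigma_i$, $Y^{-1}$ and $R$. By placing projectors on both sides of $R$ we can select the terms that lower the labels at $i$ and $i+1$ by one and leave the other labels unchanged. These terms sum to $xA_i$, so $A_i\in{\cal A}$.

Every link state lies in ${\cal A}|0\rangle$, by induction on the number of arcs. Indeed, an innermost arc from $i$ to $j$ is created by setting the labels $i,\dots,j$ to 2 and applying $A_i,\dots,A_{j-1}$ in turn. The labels between its ends are then adjusted with the $\sigma$ operators.

For the dual statement, define $\langle\alpha,\beta\rangle$ to be zero if the link states $\alpha,\beta$ have different labels. Otherwise let it be $4^\ell$, where $\ell$ counts the cycles formed by $\beta$ and the mirror image of $\alpha$. The functional $\langle\alpha,\cdot\rangle$ lies in $\langle0|{\cal A}$. To obtain it, project on the labels of $\alpha$ and treat its arcs from the inside out. For an arc from $i$ to $j$, set the labels between its ends to 2 and apply $A_i,\dots,A_{j-1}$, which joins the two ends. Finally set all labels to 0.

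This pairing is nondegenerate, as is known from the meander determinant [17]. For completeness, fix the labels and put $v_\beta=\bigotimes_{\rm arcs}\sum_{c=1}^4e_c\otimes e_c$, with $e_c$ an orthonormal basis of $\mathbb R^4$. Then $\langle\alpha,\beta\rangle=v_\alpha\cdot v_\beta$. Contract $v_\beta$ bilinearly with $e_1+\mathrm ie_2$ at the left ends of the arcs of $\alpha$, and with $e_1-\mathrm ie_2$ at their right ends. The result is nonzero exactly when each arc of $\beta$ joins a left end to a right end. In that case $\beta$ has at least as many arcs as $\alpha$ over every gap between points. These numbers determine a noncrossing pairing, so the contractions form a triangular matrix with nonzero diagonal. The $v_\beta$ are therefore independent, and their Gram matrix is invertible.

We have shown that ${\cal A}|0\rangle={\cal H}_K$ and that $\langle0|{\cal A}$ is the whole dual space. A row consisting entirely of holes acts as $|0\rangle\langle0|$. The span of the vectors produced by $t$ rows is therefore nondecreasing in $t$. Once it stops growing it is invariant under ${\cal A}$, so it equals ${\cal H}_K$ for $t\ge\dim{\cal H}_K$. The same holds for the functionals. As a matrix indexed by the lower and upper hole patterns, ${\cal D}$ thus has rank $\dim{\cal H}_K$. This proves (a).

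For (b), discard the arcs and let each label 1 carry one of four indices, so that a point has six states. Let $A_i$ create two equal indices, summed over their value, transport an index, or annihilate two equal indices. Every cycle is then counted four times, including those that wind around the ladder. Hence ${\cal D}=\mathrm{Tr}\,V(I_M)\cdots V(I_1)$. The new $V$ is again invertible. If $\mathrm{Tr}\,\tilde V^M=\mathrm{Tr}\,V^M$ for all even $M\ge4$, then $\tilde V^2$ and $V^2$ have the same nonzero eigenvalues, with multiplicities. There are $6^K$ of them. ∎

The dimensions are compared in Table I. We now turn to arbitrary algorithms. SETH states that for every $\delta>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be solved in time $O((2-\delta)^n)$.

**Theorem 2.** *Let $x=y=1$ and $\varepsilon>0$. Suppose that ${\cal D}$, or else ${\cal S}_{ij}$ for neighbouring sites, can be calculated exactly on all site-diluted ladders that have a dimer covering, in time $(4-\varepsilon)^K(MK)^{O(1)}$. Then, for some $\delta>0$, the satisfying assignments of any CNF formula with $n$ variables and $\nu$ clauses can be counted in time $(2-\delta)^n(n\nu)^{O(1)}$. In particular, SETH fails.*

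The proof stores almost two Boolean variables per column. We prepare for it by allowing arbitrary weights, and then showing how holes can simulate them.

A *network* is a bipartite graph with an arbitrary rational triple of weights on each edge, and with $Z$ defined by Eq. (3). A *gadget* is a network drawn in a disc, with dangling edges, called *terminals*, that end on the boundary. Summing over its configurations gives a linear combination of link states on the terminals, called its *signature*. The value of $Z$ depends on a gadget only through its signature.

A *wire* is a path, directed upward, with weights $(1,1,1)$ unless stated otherwise. We give an edge of a wire the *charge* $s=\epsilon(m-1)\in\{+,0,-\}$, where $\epsilon=+1$ if its lower end is black and $\epsilon=-1$ otherwise. At a vertex of degree two both $m-1$ and $\epsilon$ change sign, so the charge is unchanged. We may therefore lengthen wires to adjust their colours, and describe link states by charges instead of labels. Arc ends have charge 0.

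A rung joins vertices of opposite colours on two adjacent wires. If its left end is white, it acts as $w(0)+w(1)E+w(2)E'$. By Eq. (5), the nonzero actions are

$$\begin{gathered}E|{-}{+}\rangle=|{\cup}\rangle,\qquad E|0{+}\rangle=|{+}0\rangle,\qquad E|{-}0\rangle=|0{-}\rangle,\\ E|00\rangle=|{+}{-}\rangle\ \text{ with the two ends joined},\qquad E'|{-}{+}\rangle=|{+}{-}\rangle,\end{gathered}\tag{9}$$

where $|{\cup}\rangle$ is an arc between the two wires. In particular $E|{\cup}\rangle=4|{+}{-}\rangle$. If its left end is black, the rung acts through the mirror images $F,F'$ of $E,E'$. All these operators conserve the total charge. We call an edge *binary* if $w(1)=0$.

**Lemma 1.** *A crossing between a binary edge and any other edge can be replaced by a plane gadget without changing $Z$.*

*Proof.* Subdivide the edges so that near the crossing they are wires, with the binary one entering on the right. We need the map $|st\rangle\to|ts\rangle$ for $s\in\{+,0,-\}$ and $t=\pm$. Start with the three rungs

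$$X=(1+E)\left(1-F+\tfrac52F'\right)(1+E).$$

They leave $|{+}{+}\rangle$ and $|{-}{-}\rangle$ unchanged, and Eq. (9) gives

$$\begin{aligned}X|0{+}\rangle&=|{+}0\rangle,& X|{-}{+}\rangle&=-3|{-}{+}\rangle+4|{+}{-}\rangle-2|{\cup}\rangle,\\ X|0{-}\rangle&=-|{-}0\rangle,& X|{+}{-}\rangle&=\tfrac52|{-}{+}\rangle-3|{+}{-}\rangle+\tfrac32|{\cup}\rangle.\end{aligned}\tag{10}$$

Remove $|{\cup}\rangle$ by making the next edge of the left wire binary. The remaining matrix on $|{-}{+}\rangle,|{+}{-}\rangle$ has determinant $9-10=-1$.

Further rungs $1+\gamma E'$ and $1+\gamma F'$ act on these two states as elementary matrices, which generate $SL_2(\mathbb Q)$. They act as the identity on the other states. We can thus convert the matrix into $|{-}{+}\rangle\to-|{+}{-}\rangle$, $|{+}{-}\rangle\to-|{-}{+}\rangle$, which also has determinant $-1$. The gadget now takes $|st\rangle$ to $|ts\rangle$, with amplitude $t$ if $s\in\{+,0\}$ and $-t$ if $s=-$. This is a function of $s$ times a function of $t$, and is cancelled by weights on the two wires. ∎

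**Lemma 2.** *Fix the number and colours of the terminals, and a total charge. There is one plane graph of maximum degree three which, with suitable weights, has as its signature any prescribed rational combination $\sum_\alpha c_\alpha\alpha$ of link states of that charge. Each weight is a constant or a fixed multiple of some $c_\alpha$.*

*Proof.* Take one wire for each terminal. The first edge of a wire is necessarily doubled, so its charge is set by the colour of the first vertex. We can thus start from a state $\alpha_0$ that has the given total charge and no arcs.

For each $\alpha$ there is a word $\omega_\alpha$ in the operators $E,F$ on adjacent wires such that $\omega_\alpha\alpha_0=\kappa_\alpha\alpha$ with $\kappa_\alpha\ne0$. If $\alpha$ has no arcs, use $E^2$ and $F^2$ to exchange adjacent opposite charges. Otherwise use induction. An innermost arc is created by $E$ from $|{-}{+}\rangle$, and its right end is moved into place by $E$ or $F$.

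Place the rungs of all the words on the wires, one word above another. Replace each rung by a path of three edges with weights $(1,1,0)$, and attach a binary edge to each of its two inner vertices. There are then two possibilities. Either the path is single and both binary edges are empty, or the path is empty and both are doubled. We call these cases *on* and *off*. A rung that is on acts as $E$ or $F$, and one that is off acts as the identity.

Use the binary edges to link the rungs of each word into a chain, joining the white inner vertex of each rung to the black inner vertex of the next. Each end of the chain leads to a new vertex. This vertex is joined by a further binary edge to a *selector* vertex, black at the start of the chain and white at its end. The two selectors are common to all words. For an empty word, the two new vertices are joined directly by a binary edge.

In each chain, either all rungs are on and both selector edges are doubled, or all are off and both selector edges are empty. A selector has total multiplicity 2, so exactly one word is on. Give the first selector edge of $\omega_\alpha$ the weights $(1,0,c_\alpha/\kappa_\alpha)$, and the other binary edges the weights $(1,0,1)$. The signature is then $\sum c_\alpha\alpha$.

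Every crossing in this drawing can be taken to involve a binary edge, and is removed by Lemma 1. Finally, a vertex can be split into two vertices joined by a path of two edges with weights $(1,1,1)$. This preserves the constraint on the multiplicities and the cycles, and repeating it reduces all degrees to at most three. ∎

**Lemma 3.** *Let an isotropic diluted ladder contain marked paths of odd length, whose inner sites have no other neighbours. Let the paths fall into a fixed number $r$ of classes, each consisting of at most $P$ paths of equal length. Suppose each path has a vertical stretch of $4(P+1)^2+8$ bonds, with two empty columns reserved for it on one side. Replace each path by one edge, with any rational weights that depend only on its class. Then $Z$ for this network can be calculated in polynomial time from the norms of $(P+1)^{2r}$ diluted ladders of the same size.*

*Proof.* A path of $2j+1$ bonds acts as one edge with weights $(2^j,1,2^{j+1})$. Its odd-numbered bonds carry the multiplicity of this edge. Add two sites beside one such bond, to complete a plaquette. The bond, which had weights $(1,1,2)$, now acts as an edge with weights

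$$(2,\;2+1,\;4+4+4)=(2,3,12).$$

In the middle entry the strand passes either along the bond or around the plaquette. The last entry counts two pairs of doubled bonds and one cycle. Each plaquette thus multiplies the weights of the path by $(2,3,6)$.

Put $k_t<(P+1)^2$ plaquettes, four rows apart, on each of the $P_t$ paths of class $t$. Group the configurations by the numbers $a_t,b_t$ of paths of class $t$ that have multiplicity 1 and 2. The norm becomes

$${\cal D}(k)=2^{\sum_tP_tk_t}\sum_{a,b}\Gamma_{a,b}\prod_{t=1}^r\left[(3/2)^{a_t}\,3^{b_t}\right]^{k_t},\tag{11}$$

where $\Gamma_{a,b}$ does not depend on $k$. The numbers $(3/2)^a3^b$ are distinct for distinct pairs $(a,b)$. So Eq. (11) is a linear system whose matrix is a tensor product of invertible Vandermonde matrices, and it determines all the $\Gamma_{a,b}$. Divide these by the known nonzero weights of the bare paths, multiply by the desired weights, and sum. ∎

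*Proof of Theorem 2.* We first reduce the norm to correlations. A dimer covering can be found in polynomial time if one exists, and otherwise ${\cal D}=0$. Let $i$ be the leftmost site of the highest nonempty row, and let $j$ be its partner in a covering. If $j$ is the only neighbour of $i$, then ${\cal D}(G)=2{\cal D}(G-i-j)$. Otherwise $i$ has exactly one more neighbour $l$. The sites $i$ and $l$ lie on one loop unless the bond $ij$ is doubled, so

$$\frac{2{\cal D}(G-i-j)}{{\cal D}(G)}=1+\frac43{\cal S}_{il}>0.\tag{12}$$

Iterating gives ${\cal D}$ from at most $MK/2$ correlations. It therefore suffices to treat an algorithm for ${\cal D}$.

Fix an even number $b$, and call $b$ adjacent columns a *bundle*. Let ${\cal L}\subset{\cal H}_b$ be the subspace of total charge zero. For fixed arcs, at least a fraction $1/(b+1)$ of the choices of the remaining charges sum to zero. Hence

$$p\equiv\lfloor\log_2\dim{\cal L}\rfloor\ge\Big\lfloor\log_2\frac{\mathrm{Cat}_{b+1}}{b+1}\Big\rfloor=2b-O(\log b).\tag{13}$$

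Divide the variables into $g=\lceil n/p\rceil$ groups of size $p$, adding dummy variables if needed. Each group has its own bundle, and its $2^p$ assignments are represented by distinct link states of ${\cal L}$. Two further wires carry a *flag*, with $|{+}{-}\rangle$ meaning false and $|{-}{+}\rangle$ meaning true.

A *box* is a gadget with terminals for one bundle and the flag, both below and above. Any of these four sets of terminals may be omitted. Consider a signature made of a link state $\beta$ on the upper bundle terminals and the mirror image of $\alpha$ on the lower ones. It acts as $|\beta\rangle\langle\alpha,\cdot\rangle$, and has total charge zero for $\alpha,\beta\in{\cal L}$. The pairing is nondegenerate on ${\cal L}$. By Lemma 2, a box can therefore perform any rational linear map on ${\cal L}$ and the flag, with the flag on either side of the bundle. No arc connects its different sets of terminals, so boxes compose as ordinary linear maps on the tensor product of the bundle spaces and the flag space.

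The formula is evaluated in $\nu$ sweeps, one for each clause. A sweep has $g$ steps, and visits the bundles in the order $1,\dots,g$ or $g,\dots,1$, alternately. At each step a *logic box* keeps the assignment of the group, and sets the flag to true if this assignment satisfies a literal of the clause. The flag starts as false. At the end of each sweep, the terms with a false flag are discarded and the flag is reset. A bundle is created at its first visit, in the sum of all its assignments. At its last visit each assignment is mapped to the number 1. The flag ends with the last sweep. The value of this circuit is $2^{gp-n}$ times the number of satisfying assignments.

We now lay the circuit out on the lattice. Bundle $j$ has a left position, in the $b$ columns starting at $(j-1)(b+2)+1$, and a right position $W$ columns further on. The even constant $W$ will depend only on $b$. We can take

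$$K=g(b+2)+W.\tag{14}$$

Every step occupies the same even number $\tau$ of rows. During a step that visits bundle $j$, the bundles with smaller index wait in their left positions, and those with larger index wait in their right positions. A waiting bundle is an undiluted ladder of width $b$, separated from its neighbours by two empty columns. Before its creation and after its last visit, its columns are empty.

This leaves a window of $W+b$ columns for bundle $j$. In a sweep of increasing $j$, the bundle enters the window at its right position and leaves at its left position. The window contains a vertical stack of $2g$ *correction boxes*, followed by the logic box. The flag enters to the left of the bundle, changes side in the logic box, and continues to the next window. A sweep of decreasing $j$ is the mirror image. No connections cross.

The bundle reaches the first box by letting its columns turn aside one at a time, four rows apart, and continue as separated lattice paths. It leaves the last box in the same way. Each of these connections consists of $b$ wires, with rungs only between adjacent wires. Its operator is a product of operators $\sigma_i$, positive diagonal weights and factors $1+A_i+2A_i'$. It is thus invertible and conserves charge. The plain paths between boxes are invertible too. We absorb the inverses of all these connecting operators into the adjacent boxes.

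It remains to cancel the evolution of the waiting bundles. In one step of waiting, a bundle is multiplied by the invertible matrix $U=V^\tau|_{\cal L}$, where $V$ is the transfer matrix of width $b$. This is the same matrix for all bundles, since all displacements are even. Between two visits a bundle waits for some number $a\le2g-2$ of steps. Let the first $a$ correction boxes apply $U^{-1}$, and let the others apply the identity. The value $Z$ of the resulting network is then exactly the value of the circuit.

There are $P=\nu g(2g+1)$ boxes, but the number of their types is bounded in terms of $b$ alone. A type specifies the direction of the sweep, and whether the box is first or last in its step, in its sweep or in the life of its bundle. It also specifies the operation: $U^{-1}$, the identity, or one of the $4^p$ possible sets of literals.

Draw the graph of each type in the square lattice. Put each vertex on a site of its own colour, and draw the edges as well separated lattice paths, each containing a vertical segment with free space beside it. This is possible because the graphs are plane and have degree at most three. The paths have odd length, and the occupied sites induce no additional bonds. Since there are boundedly many graphs, we can fix $W$ large enough for all of them and their connections.

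By inserting rows, lengthen the vertical segments as required by Lemma 3, and bring all boxes to a common even height $O_b(P^2)$. This fixes $\tau=O_b(gP^2)$ and $M=\nu g\tau$, both polynomial in $n$ and $\nu$. Only now do we calculate $U^{-1}$ and the weights in the boxes, which are rational numbers of polynomial length. There is no circularity, because the graphs in Lemma 2 do not depend on the weights.

Let each edge of each type of box form one class in Lemma 3. The number $r$ of classes depends only on $b$. The number of satisfying assignments is therefore obtained from $(P+1)^{2r}$ norms of isotropic site-diluted ladders. By Eqs. (13) and (14), these have width

$$K\le\frac{b+2}{p}\,n+O_b(1),\qquad\lim_{b\to\infty}\frac{b+2}p=\frac12.$$

Choose $b$ so large that $(4-\varepsilon)^{(b+2)/p}<2$. The total time is then $(2-\delta)^n(n\nu)^{O(1)}$ for some $\delta>0$. ∎

Theorem 2 also holds with periodic boundaries, since empty rows and columns cut the lattice open. Its statement about the norm extends to the SU($N$) dimer RVB states for every integer $N\ge2$, where each loop has weight $N$. The cycle weight 4 becomes $2N$, and a doubled bond has weight $N$. The constant $5/2$ in Lemma 1 becomes $[(2N-1)^2+1]/(2N)$. A plaquette multiplies the weights by $(N,N+1,2N+2)$, and the bases in Eq. (11) remain distinct because $(N+1)/N$ is not a rational power of 2. For $N=1$ the multiplier is $(1,2,4)$ and the interpolation fails, consistently with Kasteleyn's solution.

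In conclusion, the transfer matrix of the dimer RVB state on diluted ladders can be reduced from dimension $8^K$ to $\mathrm{Cat}_{K+1}$ for open ends and to $6^K$ for periodic ends, and no further. With open ends, the resulting time of $4^K$ times a polynomial has the optimal base among all exact methods, unless SETH fails. This last bound concerns worst-case hole patterns, on ladders whose length is a large power of their width. It does not exclude faster approximations, or a special solution of the undiluted lattice.

**Table I.** Dimensions of the transfer matrices, before any reduction by symmetry. The last two rows are minimal in the sense of Theorem 1.

| Width $K$ | 2 | 3 | 4 | 8 |
|---|---|---|---|---|
| Ref. [4], $8^K$ | 64 | 512 | 4096 | 16777216 |
| Periodic ends, $6^K$ | 36 | 216 | 1296 | 1679616 |
| Open ends, $\mathrm{Cat}_{K+1}$ | 5 | 14 | 42 | 4862 |
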